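\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbf S^{n-1}}
\newcommand{\Rn}{\mathbb R^n}

\begin{document}

\title{\bf Jump and variational inequalities for the commutators of rough operators under optimal kernel conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}{\small
{\bf ABSTRACT\ }
We prove jump and variational inequalities for the $m$-th order commutators of BMO functions with rough singular integrals and rough averaging operators, both on $L^p$, $1<p<\infty$, and at the weak $L(\log L)^m$ endpoint. For singular integrals, the even part of the kernel is assumed to be in $L(\log L)^{m+1}$ and the odd part in $L(\log L)^m$. For averages, the kernel is assumed to be in $L(\log L)^m$. We show that none of these three conditions can be replaced by a weaker Orlicz condition.

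\smallskip
{\it Mathematics Subject Classification}: 42B20, 42B25.}
\end{minipage}
\end{center}

\section{Introduction}

Variational inequalities give a quantitative form of almost everywhere convergence. They go back to L\'epingle \cite{Lep} for martingales and to Bourgain \cite{Bou} for ergodic averages, and were extended to truncated singular integrals by Campbell, Jones, Reinhold and Wierdl \cite{CJRW1,CJRW2}. The stronger jump inequalities were developed in \cite{PX,JKRW,JSW,MSZ1,MSZ2}. This paper determines how much integrability a rough kernel needs for its commutators with BMO functions to satisfy such inequalities.

We begin with some notation. For a family $\mathfrak a=\{a_t\}_{t>0}$ of complex numbers and $\rho\ge1$, let
$$V_\rho(\mathfrak a)=\sup_{t_0<t_1<\cdots}\Big(\sum_i|a_{t_i}-a_{t_{i-1}}|^\rho\Big)^{1/\rho}.$$
For $\lambda>0$, let $N_\lambda(\mathfrak a)$ be the supremum of all $N$ for which there are $s_1<t_1\le s_2<\cdots\le s_N<t_N$ with $|a_{t_i}-a_{s_i}|>\lambda$ for every $i$. Both quantities are applied pointwise to families of functions. We write
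$$\Phi_\mu(u)=u\log^\mu(e+u),$$
and $\|\cdot\|_{L(\log L)^\mu}$ is the corresponding Luxemburg norm on $\Sn$.

Let $n\ge2$, let $\Omega\in L^1(\Sn)$ be extended to be homogeneous of degree zero, and let $b\in BMO(\Rn)$, with norm $\|b\|_*$. For an integer $m\ge0$, put
\begin{align*}
T^m_{\Omega,t;b}f(x)&=\int_{|x-y|>t}\frac{\Omega(x-y)}{|x-y|^n}(b(x)-b(y))^mf(y)\,dy,\\
M^m_{\Omega,t;b}f(x)&=\frac1{t^n}\int_{|x-y|<t}\Omega(x-y)(b(x)-b(y))^mf(y)\,dy.
\end{align*}
These families, indexed by $t>0$, are denoted by $\mathcal T^m_{\Omega;b}$ and $\mathcal M^m_{\Omega;b}$. When $m=0$ we drop $m$ and $b$. Only increments in $t$ enter $V_\rho$ and $N_\lambda$, and these are integrals over bounded sets. If $\Phi_m(|f|)$ is locally integrable, then for a.e.\ $x$ they converge absolutely and are continuous in $t$. For singular integrals we assume
\begin{equation}\label{can}
\int_{\Sn}\Omega\,d\sigma=0.
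\end{equation}

Consider first $m=0$. Calder\'on and Zygmund \cite{CZ} obtained $L^p$ bounds for the singular integral when the even part of $\Omega$ is in $L\log L$ and the odd part is in $L^1$. For $\Omega\in L\log L$, the jump inequality on $L^p$ is due to Ding, Hong and Liu \cite{DHL}. Under the same condition, weak type $(1,1)$ was proved by Seeger \cite{Se} for the singular integral, by Lai \cite{Lai} for its maximal truncation, and by Bhojak and Shrivastava \cite{BS} for jumps and variation. Weighted results can be found in \cite{CDHL1,CLW}.

The study of commutators began with Coifman, Rochberg and Weiss \cite{CRW}, and P\'erez \cite{Pe} found their endpoint behaviour for smooth kernels. Hu \cite{Hu} proved that the $m$-th order commutator and its maximal truncation are bounded on $L^p$ if $\Omega\in L(\log L)^{m+1}$. For $m=1$ and $\Omega\in L(\log L)^2$, the weak $L\log L$ estimate was obtained by Hu and Tao \cite{HT} for the commutator, and recently by Lin and Xue \cite{LX} for its maximal truncation. As for variation, Chen, Ding, Hong and Liu \cite{CDHL2} showed that, for $\rho>2$ and $1<p<\infty$, the operator $V_\rho\mathcal T^1_{\Omega;b}$ is bounded on $L^p$ if $\Omega\in L(\log L)^3$, and $V_\rho\mathcal M^1_{\Omega;b}$ is bounded on $L^p$ if $\Omega\in L(\log L)^2$.

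Our first result concerns singular integrals.

\begin{theorem}\label{thm:T}
Let $m\ge1$ and $b\in BMO(\Rn)$. Suppose that $\Omega$ satisfies \eqref{can}, that its even part $\Omega_e$ is in $L(\log L)^{m+1}(\Sn)$, and that its odd part $\Omega_o$ is in $L(\log L)^m(\Sn)$. Set
$$\Theta=\|b\|_*^m\big(\|\Omega_e\|_{L(\log L)^{m+1}}+\|\Omega_o\|_{L(\log L)^m}\big).$$
Let $\mathcal Vf$ be either $\lambda\sqrt{N_\lambda(\mathcal T^m_{\Omega;b}f)}$ with $\lambda>0$, or $V_\rho(\mathcal T^m_{\Omega;b}f)$ with $2<\rho<\infty$. Then
\begin{equation}\label{main1}
\|\mathcal Vf\|_{L^p}\le C_p\Theta\|f\|_{L^p},\qquad 1<p<\infty,
\end{equation}
and
\begin{equation}\label{main2}
|\{\mathcal Vf>\alpha\}|\le C\int_{\Rn}\Phi_m\Big(\frac{\Theta|f(x)|}{\alpha}\Big)dx,\qquad\alpha>0.
\end{equation}
The constants are independent of $\lambda$, $\alpha$, $\Omega$, $b$ and $f$.
\end{theorem}

Averaging operators behave like singular integrals with odd kernels.

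\begin{theorem}\label{thm:M}
Let $m\ge1$, $b\in BMO(\Rn)$ and $\Omega\in L(\log L)^m(\Sn)$. Then \eqref{main1} and \eqref{main2} hold with $\mathcal M^m_{\Omega;b}$ in place of $\mathcal T^m_{\Omega;b}$ and with $\Theta=\|b\|_*^m\|\Omega\|_{L(\log L)^m}$.
\end{theorem}

For $m=1$, these theorems remove one logarithm from each hypothesis of \cite{CDHL2}, and two logarithms for odd singular kernels. They also add the jump inequality and the endpoint. Since $\sup_t|T^m_{\Omega,t;b}f|\le V_\rho(\mathcal T^m_{\Omega;b}f)$ for compactly supported $f$, Theorem \ref{thm:T} contains the estimates of \cite{Hu,HT,LX} quoted above.

The third result says that all three conditions are optimal among conditions of the form $\int\Psi(|\Omega|)\,d\sigma<\infty$. Let $T^m_{\Omega;b}$ denote the principal value commutator.

\begin{theorem}\label{thm:S}
There is $b\in BMO(\Rn)$ with the following properties. Let $m\ge1$ and let $\Psi:[0,\infty)\to[0,\infty)$ be any function.

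{\rm(i)} If $\liminf_{u\to\infty}\Psi(u)/\Phi_{m+1}(u)=0$, there is an even $\Omega\in L^1(\Sn)$ satisfying \eqref{can} and $\int\Psi(|\Omega|)\,d\sigma<\infty$ such that $T^m_{\Omega;b}$ is not of weak type $(p,p)$ for any $1\le p<\infty$.

{\rm(ii)} If $\liminf_{u\to\infty}\Psi(u)/\Phi_m(u)=0$, there is an odd $\Omega\in L^1(\Sn)$ with $\int\Psi(|\Omega|)\,d\sigma<\infty$ such that neither $T^m_{\Omega;b}$ nor the single average $M^m_{\Omega,8;b}$ is of weak type $(p,p)$ for any $1\le p<\infty$.

In each case, \eqref{main1} and \eqref{main2} fail for the corresponding families, whatever finite value is given to $\Theta$.
\end{theorem}

In particular, Hu's condition $L(\log L)^{m+1}$ is optimal in this sense. As far as we know, this fact and the sufficiency of $L(\log L)^m$ for odd kernels are new even for $T^m_{\Omega;b}$ itself.

Let us describe the method and its sources. We first replace the jump function by a family of seminorms. These are normalizations of Chanturia's modulus of variation \cite{Cha}, and the step is a variant of the description of jumps by real interpolation in \cite{PX,MSZ1}. The $L^p$ bounds then follow from the Cauchy integral argument of \cite{CRW}, combined with interpolation with change of measure, a device familiar for rough kernels from \cite{DR} and used for commutators in \cite{LX}. For the part of $\Omega$ of height $2^d$ we integrate over a circle of radius about $1/d$, so that each commutation costs exactly one logarithm. At the endpoint we compare the heights of $f$ and $\Omega$. Where $f$ is the lower one we use Yano's extrapolation argument \cite{Ya}, and elsewhere a Calder\'on--Zygmund decomposition. The bad part is handled by Seeger's estimates \cite{Se} and the Rademacher--Menshov argument of \cite{Lai,BS}.

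Theorems \ref{thm:T}, \ref{thm:M} and \ref{thm:S} are proved in Sections 2, 3 and 4, respectively. We write $p'=p/(p-1)$, and $b_Q$ is the mean of $b$ over $Q$. The letters $C$ and $c$ denote positive constants which may vary from line to line.

\section{Proof of Theorem \ref{thm:T}}

For an integer $\kappa\ge1$, define the seminorm
$$U_\kappa(\mathfrak a)=\kappa^{-1/2}\sup_{s_1\le t_1\le\cdots\le s_\kappa\le t_\kappa}\ \sum_{i=1}^\kappa|a_{t_i}-a_{s_i}|.$$
Clearly $U_\kappa\le V_2\le V_1$.

\begin{lemma}\label{lem:U}
Let $\alpha,\lambda>0$ and $\rho>2$.

{\rm(a)} If $\lambda\sqrt{N_\lambda}>\alpha$, then $U_\kappa>\alpha$ for $\kappa=\lfloor\alpha^2/\lambda^2\rfloor+1$.

{\rm(b)} $V_\rho\le\sum_{l\ge0}2^{-l(1/2-1/\rho)}U_{2^l}$.

{\rm(c)} If $U_\kappa>\alpha$ and $\lambda_l=2^{l-1}\alpha\kappa^{-1/2}$, then $\lambda_l\sqrt{N_{\lambda_l}}>2^{l/4}\alpha/6$ for some $l\ge0$.
\end{lemma}

\begin{proof}
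In (a) we have $N_\lambda\ge\kappa$, so $U_\kappa>\lambda\sqrt\kappa>\alpha$. For (b), arrange the moduli of the increments along a sequence in decreasing order. The $\kappa$-th is at most $\kappa^{-1/2}U_\kappa$. Hence those with rank in $[2^l,2^{l+1})$ have $\ell^\rho$ norm at most $2^{l/\rho-l/2}U_{2^l}$. If the conclusion of (c) fails, then sorting the increments by size gives
$$\sqrt\kappa\,U_\kappa\le\kappa\lambda_0+\sum_{l\ge0}2\lambda_lN_{\lambda_l}\le\alpha\sqrt\kappa\Big(\frac12+\frac19\sum_{l\ge0}2^{-l/2}\Big)<\alpha\sqrt\kappa,$$
contrary to the hypothesis.
\end{proof}

We say that a family $\mathcal S$ of linear operators satisfies the jump inequality on $L^p(w)$ if $\sup_{\lambda>0}\|\lambda\sqrt{N_\lambda(\mathcal Sf)}\|_{L^p(w)}\le C\|f\|_{L^p(w)}$.

\begin{lemma}\label{lem:J}
Let $w$ be a weight and $1<p_0<p<p_1<\infty$. If $\mathcal S$ satisfies the jump inequality on $L^{p_0}(w)$ and $L^{p_1}(w)$, then $U_\kappa\mathcal S$ is bounded on $L^p(w)$ uniformly in $\kappa$. Conversely, uniform bounds for $U_\kappa\mathcal S$ on $L^{p_0}(w)$ and $L^{p_1}(w)$ imply the jump inequality on $L^p(w)$.
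\end{lemma}

\begin{proof}
Summing over $l$ in Lemma \ref{lem:U}(c) gives uniform weak type bounds for the sublinear operators $U_\kappa\mathcal S$ at $p_0$ and $p_1$, and the Marcinkiewicz theorem applies. For the converse, use Lemma \ref{lem:U}(a) and split $f$ at height $\alpha$ to get
$$w\{\lambda\sqrt{N_\lambda(\mathcal Sf)}>\alpha\}\le\frac C{\alpha^{p_0}}\int_{|f|>\alpha}|f|^{p_0}w+\frac C{\alpha^{p_1}}\int_{|f|\le\alpha}|f|^{p_1}w.$$
Now integrate against $\alpha^{p-1}d\alpha$.
\end{proof}

From now on $U=U_\kappa$, and no constant depends on $\kappa$. Since $U$ is a seminorm, the even and odd parts of $\Omega$ can be treated separately. Put
$$\nu=1\ \text{ if $\Omega$ is even},\qquad\nu=0\ \text{ if $\Omega$ is odd}.$$
It suffices to prove that, when $\|b\|_*\le1$ and $\|\Omega\|_{L(\log L)^{m+\nu}}\le1$,
\begin{equation}\label{strong}
\|U(\mathcal T^m_{\Omega;b}f)\|_{L^p}\le C_p\|f\|_{L^p},\qquad1<p<\infty,
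\end{equation}
and
\begin{equation}\label{weak}
|\{U(\mathcal T^m_{\Omega;b}f)>C\}|\le C\int_{\Rn}\Phi_m(|f|).
\end{equation}
Indeed, \eqref{main1} follows from \eqref{strong} by Lemmas \ref{lem:J} and \ref{lem:U}(b). By homogeneity, \eqref{weak} gives \eqref{main2} for $U$, hence for jumps by Lemma \ref{lem:U}(a). Finally, with $2\eta=1/2-1/\rho$, Lemma \ref{lem:U}(b) gives $\{V_\rho>C_\rho\alpha\}\subset\bigcup_l\{U_{2^l}>2^{\eta l}\alpha\}$. We can sum over $l$ because $\Phi_m(2^{-\eta l}u)\le2^{-\eta l}\Phi_m(u)$.

We may take $b$ real, since $(u+iv)^m$ is a fixed linear combination of $(u+lv)^m$, $0\le l\le m$. We may also assume that $b$ is bounded and that $f$ is bounded with compact support. Indeed, truncating $b$ does not increase $|b(x)-b(y)|$ and at most doubles $\|b\|_*$. The increments converge as the truncations are removed, and Fatou's lemma applies. By monotone convergence, $t$ may be restricted to a finite set whenever convenient.

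For an integer $d\ge1$, call a function $\omega$ on $\Sn$ a \emph{$d$-block} if
$$\|\omega\|_{L^1}\le1,\qquad\|\omega\|_{L^\infty}\le8^d.$$
Let $E_1=\{|\Omega|\le2\}$ and $E_d=\{2^{d-1}<|\Omega|\le2^d\}$ for $d\ge2$. Let $\omega_d$ be $\Omega\chi_{E_d}$ minus its mean, and put $c_d=\|\omega_d\|_{L^1}+2^{-d}$ and $\Omega_d=\omega_d/c_d$. Then $\Omega_d$ is a $d$-block with mean zero and the same parity as $\Omega$, and
\begin{equation}\label{dec}
\Omega=\sum_{d\ge1}c_d\Omega_d\ \text{ in }L^1(\Sn),\qquad\sum_{d\ge1}c_d\,d^{m+\nu}\le C.
\end{equation}

By a \emph{system of atoms} we mean a family $\{a_Q\}$, indexed by disjoint dyadic cubes with $\Sigma:=\sum_Q|Q|<\infty$, such that
$$\operatorname{supp}a_Q\subset Q,\qquad\int a_Q=0,\qquad\|a_Q\|_{L^1}\le|Q|.$$
We put $E^*=\bigcup_Q2^{n+5}Q$, so that $|E^*|\le C\Sigma$.

\begin{proposition}\label{prop}
Let $\omega$ be a $d$-block with mean zero, which is odd if $\nu=0$.

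{\rm(i)} For every system of atoms and $0\le k\le m$, there are $G_1,G_2\ge0$ such that
$$V_2\Big(\Big\{\sum_Q(b-b_Q)^kT_{\omega,t}a_Q\Big\}_{t>0}\Big)\le G_1+G_2\quad\text{outside }E^*,$$
$$\|G_1\|_{L^1}\le Cd^{k+1}\sum_Q\|a_Q\|_{L^1},\qquad\|G_2\|_{L^2}\le C\Sigma^{1/2}.$$

{\rm(ii)} For $1<p<\infty$ we have $\|U(\mathcal T_\omega f)\|_{L^p}\le D_p\,d^\nu\|f\|_{L^p}$, where $D_p\ge1$ is locally bounded in $p$ and $D_p\le Cp'$ for $p\le2$.

{\rm(iii)} There is $\varepsilon=\varepsilon(n)>0$ such that, for $-\varepsilon\le\tau\le\varepsilon$,
$$\|U(\mathcal T_\omega f)\|_{L^2(e^{2\tau b})}\le C8^d\|f\|_{L^2(e^{2\tau b})}.$$
\end{proposition}

We first deduce \eqref{strong} and \eqref{weak} from the proposition, and then prove it.

\subsection{Proof of \eqref{strong}}

Let $\omega$ be as in Proposition \ref{prop}. We claim that for $0\le k\le m$,
\begin{equation}\label{block}
\|U(\mathcal T^k_{\omega;b}f)\|_{L^p}\le C_p\,d^\nu(d+p+p')^k\|f\|_{L^p},\quad\text{with }C_p\le Cp'\text{ for }p\le2.
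\end{equation}
Together with \eqref{dec}, this gives \eqref{strong}.

Restrict $t$ to a finite set and consider linear operators of the form
$$Sg(x)=\kappa^{-1/2}\sum_{i=1}^\kappa\zeta_i(x)\big(T_{\omega,t_i(x)}g(x)-T_{\omega,s_i(x)}g(x)\big),$$
where $s_1\le t_1\le\cdots\le t_\kappa$ and $\zeta_i$ are measurable and $|\zeta_i|=1$. Then $|Sg|\le U(\mathcal T_\omega g)$ for every $g$. The operators $S_z=e^{zb}Se^{-zb}$ depend analytically on $z\in\mathbb C$, and for the given $f$ we can choose $S$ so that
$$U(\mathcal T^k_{\omega;b}f)=\frac{\partial^k}{\partial z^k}S_zf\Big|_{z=0}.$$

Put $\theta=(d+p+p')^{-1}$ and define $q$ by $1/p=(1-\theta)/q+\theta/2$. Then $1/q\ge1/(2p)$ and $1-1/q\ge1/(2p')$. Thus $D_q\le C_p$, with $C_p\le Cp'$ for $p\le2$. If $|z|=\varepsilon\theta$, write $\operatorname{Re}z=\theta\tau$ with $|\tau|\le\varepsilon$. The norm of $S_z$ on $L^p$ equals the norm of $S$ on $L^p(e^{p\theta\tau b})$. We interpolate with change of measure \cite{SW} between part (ii) of the proposition on $L^q$ and part (iii). Since $d\theta\le1$, this gives
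$$\|S_z\|_{L^p\to L^p}\le(D_qd^\nu)^{1-\theta}(C8^d)^\theta\le CD_qd^\nu.$$
Cauchy's estimate on the circle $|z|=\varepsilon\theta$ now yields \eqref{block}.\qed

\subsection{Proof of \eqref{weak}}

Let $\Lambda=\int\Phi_m(|f|)$. For $i,d\ge1$ put
$$f_0=f\chi_{\{|f|\le1\}},\qquad f_i=f\chi_{\{2^{i-1}<|f|\le2^i\}},\qquad f^{(d)}=f\chi_{\{|f|>2^d\}}.$$
Since $f=f_0+\sum_{1\le i\le d}f_i+f^{(d)}$ for each $d$, we have
\begin{align*}
U(\mathcal T^m_{\Omega;b}f)&\le U(\mathcal T^m_{\Omega;b}f_0)+\sum_{i\ge1}\sum_{d\ge i}c_dU(\mathcal T^m_{\Omega_d;b}f_i)+\sum_{d\ge1}c_dU(\mathcal T^m_{\Omega_d;b}f^{(d)})\\
&=:I+II+III.
\end{align*}
By \eqref{strong}, $|\{I>1\}|\le C\|f_0\|_{L^2}^2\le C\Lambda$.

\medskip\noindent{\bf Estimate of $II$.}
Let $F_i$ be the inner sum and let $p_i=1+1/i$. For $d\ge i$ we have $d+p_i+p_i'\le5d$. So \eqref{block} and \eqref{dec} give $\|F_i\|_{L^{p_i}}\le Ci\|f_i\|_{L^{p_i}}$. As $|f_i|^{1/i}\le2$, it follows that
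$$\int F_i^{p_i}\le Ci\|f_i\|_{L^1}.$$
Since $i^{2/i}\le3$, we also have $F_i\le i^{-2}+3F_i^{p_i}$. Hence, using $m\ge1$,
$$|\{II>3\}|\le3\sum_{i\ge1}\int F_i^{p_i}\le C\sum_{i\ge1}i\|f_i\|_{L^1}\le C\Lambda.$$

\medskip\noindent{\bf Estimate of $III$.}
Let $\{Q\}$ be the maximal dyadic cubes on which the mean of $\Phi_m(|f|)$ exceeds $1$. Then $\Sigma\le\Lambda$, $\int_Q\Phi_m(|f|)\le2^n|Q|$, and every $f^{(d)}$ vanishes a.e.\ outside $\bigcup Q$. Fix $d$ and put $h_{Q,k}=(b_Q-b)^{m-k}f^{(d)}\chi_Q$. Then
\begin{equation}\label{expand}
T^m_{\Omega_d,t;b}f^{(d)}=\sum_{k=0}^m\binom mk\sum_Q(b-b_Q)^kT_{\Omega_d,t}h_{Q,k}.
\end{equation}
For $u,v\ge0$ we have $uv^{m-k}\le C\Phi_m(u)+Ce^{cv}$, where $c$ may be taken small. So the John--Nirenberg inequality gives $\|h_{Q,k}\|_{L^1}\le C|Q|$. For $k=m$ we have the better bound $Cd^{-1}|Q|$, because $|f^{(d)}|\le Cd^{-1}\Phi_m(|f|)$. Therefore
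\begin{equation}\label{gain}
d^{k+1}\|h_{Q,k}\|_{L^1}\le Cd^m|Q|,\qquad0\le k\le m.
\end{equation}

Write $h_{Q,k}=a_{Q,k}+\eta_{Q,k}\chi_Q$, where $\eta_{Q,k}$ is the mean of $h_{Q,k}$ over $Q$. Then $|\eta_{Q,k}|\le C$, and $\{a_{Q,k}\}_Q$ is a fixed multiple of a system of atoms. To these atoms we apply Proposition \ref{prop}(i) and \eqref{gain}. For the means, we write
$$\sum_Q(b-b_Q)^kT_{\Omega_d,t}(\eta_{Q,k}\chi_Q)=\sum_{l=0}^k\binom klT^l_{\Omega_d,t;b}\Big(\sum_Q\eta_{Q,k}(b-b_Q)^{k-l}\chi_Q\Big).$$
The function in the last parentheses has $L^2$ norm at most $C\Sigma^{1/2}$, and we apply \eqref{block} with $p=2$. Thus \eqref{expand} gives
$$U(\mathcal T^m_{\Omega_d;b}f^{(d)})\le G_{1,d}+G_{2,d}\quad\text{outside }E^*,$$
where $\|G_{1,d}\|_{L^1}\le Cd^m\Sigma$ and $\|G_{2,d}\|_{L^2}\le Cd^{m+\nu}\Sigma^{1/2}$. The set $E^*$ does not depend on $d$. By \eqref{dec},
$$|\{III>2\}|\le|E^*|+\Big\|\sum_dc_dG_{1,d}\Big\|_{L^1}+\Big\|\sum_dc_dG_{2,d}\Big\|_{L^2}^2\le C\Sigma\le C\Lambda.$$
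This proves \eqref{weak}.\qed

\subsection{Proof of Proposition \ref{prop}(i)}

The argument uses no cancellation of $\omega$ and is valid for $n=1$ as well. Choose $\varphi\ge0$ in $C_c^\infty(1/2,2)$ with $\sum_j\varphi(2^{-j}u)=1$ for $u>0$, and put
$$K_j(y)=\frac{\omega(y)}{|y|^n}\varphi(2^{-j}|y|),\qquad K_{j,t}=K_j\chi_{\{|y|>t\}}.$$
Given an integer $s\ge n+3$, let $2^{j(Q)}$ be $2^s$ times the side length of $Q$, and set
$$F^{s,k}_t=\sum_Q(b-b_Q)^k\,K_{j(Q),t}*a_Q.$$
Outside $E^*$ we have $\sum_Q(b-b_Q)^kT_{\omega,t}a_Q=\sum_{s\ge n+3}F^{s,k}_t$. We shall prove that, for some $\delta=\delta(n)>0$,
\begin{align}
\|V_2(F^{s,k})\|_{L^1}&\le C(d+s)^k\sum_Q\|a_Q\|_{L^1},\label{L1}\\
\|V_2(F^{s,k})\|_{L^2}&\le C\|\omega\|_{L^\infty}2^{-\delta s}\Sigma^{1/2}.\label{L2}
\end{align}
Then (i) follows on taking for $G_1$ the sum of $V_2(F^{s,k})$ over $s\le3d/\delta$, and for $G_2$ the sum over the remaining $s$.

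In proving \eqref{L1} and \eqref{L2} we may assume, by Fatou's lemma, that there are finitely many cubes. Let $B_Q$ be the ball concentric with $Q$ of radius $2^{j(Q)+2}$. It contains the support of $|K_{j(Q)}|*|a_Q|$, and $|b_{B_Q}-b_Q|\le Cs$. Fix $c>0$ so small that the mean of $e^{8c|b-b_B|}$ over any ball $B$ is at most $C$.

\medskip\noindent{\bf Proof of \eqref{L1}.}
We have
$$V_2(F^{s,k})\le V_1(F^{s,k})\le\sum_Q|b-b_Q|^k\,|K_{j(Q)}|*|a_Q|.$$
Moreover, $|b-b_Q|^k\le C(d+s)^k+C8^{-d}e^{c|b-b_{B_Q}|}$. Since $\|K_j\|_{L^1}\le C$ and $\|K_j\|_{L^\infty}\le C8^d2^{-jn}$, we obtain
$$\int|b(x)-b_Q|^k|K_{j(Q)}(x-y)|\,dx\le C(d+s)^k,\qquad y\in Q.$$
This gives \eqref{L1}.

\medskip\noindent{\bf Proof of \eqref{L2} for $k=0$.}
This case is essentially due to \cite{Lai,BS}; see also \cite{CLW}. We prove it in the form needed here. Assume $\|\omega\|_{L^\infty}\le1$. Then
$$|K_{j(Q)}|*|a_Q|\le CW_Q,\qquad\text{where }W_Q=\frac{|Q|}{|B_Q|}\chi_{B_Q}.$$
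If $u_Q\ge0$ and the mean of $u_Q^8$ over $B_Q$ is at most $1$, then
\begin{equation}\label{crude}
\Big\|\sum_Qu_QW_Q\Big\|_{L^q}\le C\Sigma^{1/q},\qquad2\le q\le4.
\end{equation}
Indeed, let $M$ be the Hardy--Littlewood maximal operator. By H\"older's inequality, the integral of the sum against $g\ge0$ is at most $C\int_{\bigcup Q}M(g^{8/7})^{7/8}$. This is at most $C\Sigma^{1/q}\|g\|_{L^{q'}}$, since $q'>8/7$.

The decay in $s$ comes from the following form of Seeger's main estimates.

\begin{lemma}[{\cite[Section 2]{Se}}]\label{lem:Se}
There are $r\in\mathbb N$ and $\gamma\in(0,1/2]$, depending only on $n$, with the following property. Let $\|\omega\|_{L^\infty}\le1$, let $\psi$ be smooth and supported in $[1/2,2]$ with $\|\psi\|_{C^r}\le1$, and let $H_j(y)=\omega(y)|y|^{-n}\psi(2^{-j}|y|)$. Then, for every system of atoms, $\sum_QH_{j(Q)}*a_Q=X_1+X_2$ with
$$\|X_1\|_{L^1}+\|X_2\|_{L^2}^2\le C2^{-2\gamma s}\Sigma.$$
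\end{lemma}

For $n=1$ the kernels $H_j$ are smooth, and the lemma holds with $X_2=0$ by the mean value theorem.

Let $X=X_1+X_2$. At each point, $|X|\le2|X_2|$ or $|X|\le2|X_1|$. Hence
$$\|X\|_{L^2}^2\le4\|X_2\|_{L^2}^2+(2\|X_1\|_{L^1})^{1/2}\|X\|_{L^3}^{3/2}.$$
We bound the last factor by \eqref{crude}. Removing the normalization of $\psi$, we find that for every subfamily $\mathcal Q'$ of the cubes,
\begin{equation}\label{lin}
\Big\|\sum_{Q\in\mathcal Q'}H_{j(Q)}*a_Q\Big\|_{L^2}^2\le C\|\psi\|_{C^r}^2\,2^{-\gamma s}\sum_{Q\in\mathcal Q'}|Q|.
\end{equation}

Each $B_Q$ lies in a cube $P(Q)$ of side length $2^{j(Q)+5}$ from one of the $3^n$ usual shifted dyadic grids. After splitting the system into $2\cdot3^n$ parts, we may assume that all $P(Q)$ belong to one grid and that all $j(Q)$ have the same parity. Let $j$ run over the integers of this parity, and put
$$A_j=\sum_{j(Q)=j}a_Q,\qquad Y_j=K_j*A_j,\qquad Y_{j,t}=K_{j,t}*A_j.$$
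For $2^{j-1}\le t<2^{j+1}$ we have $F^{s,0}_t=Y_{j,t}+\sum_{i>j}Y_i$. Since $Y_{j,t}$ vanishes for large $t$, it follows that
$$V_2(F^{s,0})\le C\Big(\sum_jV_2(\{Y_{j,t}\}_t)^2\Big)^{1/2}+V_2\Big(\Big\{\sum_{i>j}Y_i\Big\}_j\Big)=:CV^{\rm short}+V^{\rm long}.$$

\emph{The short variation.} Let $L=\lceil2^{\gamma s/(2r+3)}\rceil$, so that $L\le2^s$. Write $\varphi=\sum_{l=1}^L\varphi_l$, where $\varphi_l\ge0$, $\|\varphi_l\|_{C^r}\le CL^r$, and the $\varphi_l$ are supported in intervals $J_l$ of length at most $C/L$ with bounded overlap. Let $K_j=\sum_lK_j^l$ be the corresponding decomposition.

An increment $Y_{j,t}-Y_{j,t'}$ consists of the full terms $K^l_j*A_j$ with $2^jJ_l\subset(t,t')$, and of boundedly many partial terms, for which $2^jJ_l$ contains $t$ or $t'$. Along a sequence of disjoint intervals, each full term occurs at most once. The moduli of the partial terms with a given $l$ add up to at most $|K_j^l|*|A_j|$. Thus
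$$V_2(\{Y_{j,t}\}_t)^2\le C\Big(\sum_l|K^l_j*A_j|\Big)^2+C\sum_l\big(|K^l_j|*|A_j|\big)^2.$$
The cubes contributing to $|K^l_j|*|A_j|(x)$ lie in a shell of measure at most $C2^{jn}(L^{-1}+2^{-s})$. Hence $|K^l_j|*|A_j|\le C/L$. Also, the $L^1$ norms of these functions, summed over $j$ and $l$, total at most $C\Sigma$. Applying \eqref{lin} to each $K_j^l*A_j$, we conclude that
$$\|V^{\rm short}\|_{L^2}^2\le C\big(L^{2r+2}2^{-\gamma s}+L^{-1}\big)\Sigma\le C2^{-\gamma s/(2r+3)}\Sigma.$$

\emph{The long variation.} Let $\mathcal P$ be the set of cubes $P(Q)$, and let $D=\sum_{P\in\mathcal P}\chi_P$. Let $g(Q)$ be the number of cubes of $\mathcal P$ containing $P(Q)$, and put
$$Z_h=\sum_{g(Q)\le h}K_{j(Q)}*a_Q.$$
At a point $x$, only cubes with $x\in P(Q)$ contribute. For these, $g(Q)\le D(x)$, and $g(Q)$ is a strictly decreasing function of $j(Q)$. Therefore
$$V^{\rm long}(x)=V_2(\{Z_h(x)\}_{0\le h\le D(x)}).$$

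Let $R=(n+1)s$ and $E=\{D>2^R\}$. Since $\int D\le C2^{ns}\Sigma$, we have $|E|\le C2^{-s}\Sigma$. As $V^{\rm long}\le C\sum_QW_Q$, estimate \eqref{crude} with $q=4$ gives
$$\|V^{\rm long}\|_{L^2(E)}\le C2^{-s/4}\Sigma^{1/2}.$$
Outside $E$ we use the Rademacher--Menshov inequality (see \cite{MSZ2}):
$$V_2(\{Z_h\}_{0\le h\le2^R})\le\sqrt2\sum_{i=0}^R\Big(\sum_{0\le u<2^{R-i}}|Z_{(u+1)2^i}-Z_{u2^i}|^2\Big)^{1/2}.$$
For fixed $i$, these differences are sums over disjoint subfamilies of cubes. So \eqref{lin} gives $\|V^{\rm long}\|_{L^2(E^c)}\le Cs2^{-\gamma s/2}\Sigma^{1/2}$. Altogether, for some $\delta>0$,
\begin{equation}\label{k0}
\|V_2(F^{s,0})\|_{L^2}\le C2^{-2\delta s}\Sigma^{1/2}.
\end{equation}

\medskip\noindent{\bf Proof of \eqref{L2} for $k\ge1$.}
Again let $\|\omega\|_{L^\infty}\le1$, and consider
$$\Xi(z)=\Big\{\sum_Qe^{z(b-b_Q)}\,K_{j(Q),t}*a_Q\Big\}_{t>0}.$$
With respect to the seminorm $\|V_2(\cdot)\|_{L^2}$, this function is entire and bounded on vertical strips, and $\Xi^{(k)}(0)=F^{s,k}$.

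If $\operatorname{Re}z=0$, then $|e^{zb}|=1$ and $\{e^{-zb_Q}a_Q\}$ is a system of atoms. So $\Xi(z)$ obeys the bound \eqref{k0}. If $|\operatorname{Re}z|\le c$, then $V_2(\Xi(z))\le C\sum_Qe^{c|b-b_Q|}W_Q$, and \eqref{crude} gives the bound $2^{Cs}\Sigma^{1/2}$. By the three lines theorem,
$$\|V_2(\Xi(z))\|_{L^2}\le C2^{-2\delta s}\Sigma^{1/2}\qquad\text{for }|\operatorname{Re}z|\le c/s.$$
Cauchy's estimate on $|z|=c/s$ gives $\|V_2(F^{s,k})\|_{L^2}\le Cs^k2^{-2\delta s}\Sigma^{1/2}$, which implies \eqref{L2}.\qed

\subsection{Proof of Proposition \ref{prop}(ii) and (iii)}

We use the following known results, none of which involves commutators.

\begin{lemma}\label{lem:known}
Let $1<p<\infty$. The jump inequality holds

{\rm(a)} on $L^p(\Rn)$ for $\mathcal T_\omega$, if $\omega\in L\log L(\Sn)$ has mean zero {\rm\cite{DHL}};

{\rm(b)} on $L^p(\mathbb R)$ for the truncated Hilbert transforms and for the averages $t^{-1}\int_0^tf(x-u)\,du$ {\rm\cite{JKRW,JSW,MSZ2}};

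{\rm(c)} on $L^p(w)$, for $w$ in the Muckenhoupt class $A_p$ and $\omega\in L^\infty(\Sn)$, for $\mathcal M_\omega$, and also for $\mathcal T_\omega$ if $\omega$ has mean zero {\rm\cite{CDHL1}}.
\end{lemma}

\noindent{\bf Proof of (ii).}
Let $\nu=1$. Fix $\kappa$, a finite set of radii and a bounded, compactly supported $f$. Then $\omega\mapsto\|U(\mathcal T_\omega f)\|_{L^p}$ is a continuous seminorm on the space of mean zero functions in $L\log L$. By Lemmas \ref{lem:known}(a) and \ref{lem:J} and the uniform boundedness principle, the norm of $U\mathcal T_\omega$ on $L^p$ is at most $C_p\|\omega\|_{L\log L}$. For a $d$-block this is at most $C_pd$.

To control the constant as $p\to1$, take the Calder\'on--Zygmund decomposition $f=g+\sum_Qa_Q$ at height $1$. We use the $L^2$ bound for $g$, and part (i) with $k=0$ for the $a_Q$. This gives
$$|\{U(\mathcal T_\omega f)>3d\}|\le C\|g\|_{L^2}^2+|E^*|+d^{-1}\|G_1\|_{L^1}+\|G_2\|_{L^2}^2\le C\|f\|_{L^1}.$$
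By homogeneity, $U\mathcal T_\omega$ is of weak type $(1,1)$ with constant $Cd$. The Marcinkiewicz theorem now gives (ii), including the bound $D_p\le Cp'$ for $p\le2$.

The same argument in dimension one, based on Lemma \ref{lem:known}(b), gives a bound $D_p$ of the same kind for the truncated Hilbert transforms. If $\omega$ is odd, then
$$T_{\omega,t}f(x)=\frac12\int_{\Sn}\omega(\theta)\int_{|u|>t}f(x-u\theta)\frac{du}u\,d\sigma(\theta).$$
Since $U$ is a seminorm and $\|\omega\|_{L^1}\le1$, Minkowski's inequality gives (ii) with $\nu=0$.

\medskip\noindent{\bf Proof of (iii).}
For real $v\in BMO$, let $C(v)$ be the best constant in
$$\|U(\mathcal T_\omega f)\|_{L^2(e^v)}\le C(v)\|\omega\|_{L^\infty}\|f\|_{L^2(e^v)},$$
taken over all $\kappa$, all bounded $\omega$ with mean zero, and all bounded, compactly supported $f$. By the John--Nirenberg inequality, $e^v\in A_{3/2}$ if $\|v\|_*\le\varepsilon_0(n)$. For such $v$, Lemmas \ref{lem:known}(c) and \ref{lem:J} and the uniform boundedness principle give $C(v)<\infty$. It remains to see that $C(v)$ is uniformly bounded for bounded $v$ with sufficiently small $\|v\|_*$.

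If not, there are bounded $v_i$ with $\|v_i\|_*\le2^{-i}$ and $C(v_i)>i$. The last inequality is witnessed by a compactly supported $f$ and finitely many radii, so it involves only the values of $v_i$ on some ball. Truncate $v_i$ between $\pm2^{-i}\log^+(R_i/|x|)$, with $R_i\ge1$ so large that $\{|x|\le R_i\}$ contains this ball and these values are unchanged. The new function is supported in $\{|x|\le R_i\}$ and has BMO norm at most $C2^{-i}$. Translate these functions so that the supporting balls are disjoint, and sum over $i\ge i_0$. For large $i_0$, the sum $v$ satisfies $\|v\|_*\le\varepsilon_0$ and $C(v)=\infty$, a contradiction.

This completes the proof of Proposition \ref{prop}, and hence of Theorem \ref{thm:T}.\qed

\section{Proof of Theorem \ref{thm:M}}

Take $\nu=0$ and decompose $\Omega$ as in \eqref{dec}, without subtracting means. The reductions in Section 2 apply equally to averages, and Subsections 2.1 and 2.2 use no estimate for the operators other than Proposition \ref{prop}. So it suffices to prove that proposition with $M_{\omega,t}$ in place of $T_{\omega,t}$, for $\nu=0$ and an arbitrary $d$-block $\omega$.

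A comparison of kernels shows that
$$M_{\omega,t}=n\int_0^1u^{n-1}\big(T_{\omega,ut}-T_{\omega,t}\big)\,du.$$
Since $V_2$ is a seminorm invariant under dilations of $t$, we get
$$V_2\Big(\Big\{\sum_Q(b-b_Q)^kM_{\omega,t}a_Q\Big\}_t\Big)\le2V_2\Big(\Big\{\sum_Q(b-b_Q)^kT_{\omega,t}a_Q\Big\}_t\Big).$$
Subsection 2.3 did not use the cancellation of $\omega$, so (i) follows for all $n\ge1$.

For (ii), let $A^\theta_tf(x)=t^{-1}\int_0^tf(x-u\theta)\,du$. Lemmas \ref{lem:known}(b) and \ref{lem:J}, with the Calder\'on--Zygmund argument of Subsection 2.4 in dimension one, give
$$\|U(\{A^\theta_tf\}_t)\|_{L^p}\le D_p\|f\|_{L^p},$$
where $D_p$ is as in (ii). Polar coordinates and an integration by parts give
$$M_{\omega,t}f=\int_{\Sn}\omega(\theta)\Big(A^\theta_tf-(n-1)\int_0^1u^{n-1}A^\theta_{ut}f\,du\Big)d\sigma(\theta).$$
Hence $\|U(\mathcal M_\omega f)\|_{L^p}\le2D_p\|f\|_{L^p}$, which is (ii). The proof of (iii) is unchanged, since Lemma \ref{lem:known}(c) covers $\mathcal M_\omega$.\qed

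\section{Proof of Theorem \ref{thm:S}}

\noindent{\bf The symbol.}
Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$ and let
$$Z=\bigcup_{l\in\mathbb Z}[4l,4l+1]\times\{0\},\qquad b(x)=\log^+\frac1{\operatorname{dist}(x,Z)}.$$
Let $B$ be a ball of radius $r$. If $\operatorname{dist}(B,Z)\ge r$, then $\log\operatorname{dist}(x,Z)$ varies by at most $\log3$ on $B$. Otherwise $|x'|\le\operatorname{dist}(x,Z)\le3r$ on $B$, so
$$0\le\log\frac{3r}{\operatorname{dist}(x,Z)}\le\log\frac{3r}{|x'|}.$$
The right side has bounded mean over $B$, since $n\ge2$. Thus $\log\operatorname{dist}(\cdot,Z)$ is in $BMO(\Rn)$, and so is $b$.

\medskip\noindent{\bf The kernel.}
Let $\mu=m+1$ in case (i) and $\mu=m$ in case (ii). Choose $u_1<u_2<\cdots$, with $u_1$ large, such that
$$\log u_i\ge4^i,\qquad\Psi(u_i)\le4^{-i}u_i\log^\mu u_i.$$
Put $\sigma_i=2^i/(u_i\log^\mu u_i)$, so that $\sigma_i\le2^{-i}/u_i$. Let $\Gamma_i$ be the spherical cap centred at $e_1$ with measure $\sum_{l\ge i}\sigma_l\le1/u_i$, and let
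$$\omega=\sum_{i\ge1}u_i\chi_{\Gamma_i\setminus\Gamma_{i+1}}.$$
Then $\|\omega\|_{L^1}\le1$ and $\sum_i\Psi(u_i)\sigma_i\le1$. Put $\delta_i=u_i^{-1/(2n)}$. The radius of $\Gamma_i$ is at most $Cu_i^{-1/(n-1)}$. Hence, if $u_1$ is large enough, $\delta_i\le1/10$ and
$$\theta_1>1/2,\quad|\theta'|\le\delta_i^2/16\qquad\text{for }\theta\in\Gamma_i.$$
In case (i) let
$$\Omega(\theta)=\omega(\theta)+\omega(-\theta)-c_0\chi_{\{|\theta_1|<1/2\}}(\theta),$$
with $c_0$ chosen so that \eqref{can} holds. In case (ii) let $\Omega(\theta)=\omega(\theta)-\omega(-\theta)$. In both cases $\Omega\in L^1(\Sn)$ and $\int\Psi(|\Omega|)\,d\sigma<\infty$.

\medskip\noindent{\bf The lower bound.}
Fix $i$. Let $R=\lfloor1/\delta_i\rfloor$ in case (i) and $R=1$ in case (ii), and put
\begin{align*}
E&=\bigcup_{0\le l<2R}[4l,4l+1]\times\{|x'|\le\delta_i\},\\
F&=\bigcup_{R\le l<2R}[4l+2,4l+3]\times\{|x'|\le\delta_i/2\}.
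\end{align*}
Then $|F|=2^{-n}|E|$ and $\operatorname{dist}(E,F)\ge1$. For $x\in F$ and $y\in E$ we have
$$b(x)=0,\qquad b(y)\ge\log(1/\delta_i),\qquad\Omega(x-y)\ge0.$$
The last inequality holds because $|x_1-y_1|\ge|x-y|/2$, and because $x_1>y_1$ in case (ii). So there is no cancellation in the integrals below.

Let $x\in F$ with $x_1\in[4l+2,4l+3]$, let $\theta\in\Gamma_i$, and let $h$ be an integer with $0\le h<R$. The condition $x_1-r\theta_1\in[4(l-h),4(l-h)+1]$ says that $r\theta_1$ lies in a certain unit interval inside $[4h+1,4h+3]$. Such $r$ satisfy $1\le r<8R$. Hence $|x'-r\theta'|\le\delta_i$ and $x-r\theta\in E$. Consequently
$$\int_1^{8R}\chi_E(x-r\theta)\frac{dr}r\ge\sum_{0\le h<R}\frac1{4h+3}\ge c\log(1+R).$$
Integrating over $\theta\in\Gamma_i\setminus\Gamma_{i+1}$, we obtain in both cases
$$|T^m_{\Omega;b}\chi_E|\ge c\,u_i\sigma_i\log^m(1/\delta_i)\log(1+R)\ge c\,u_i\sigma_i\log^\mu u_i=c\,2^i$$
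a.e.\ on $F$. In case (ii) we have $R=1$, and the same computation gives $|M^m_{\Omega,8;b}\chi_E|\ge c\,2^i$ a.e.\ on $F$. Since $|F|=2^{-n}|E|$ and $i$ is arbitrary, these operators are not of weak type $(p,p)$.

Finally, on $F$ these functions are increments of the corresponding families. Indeed, $T^m_{\Omega;b}\chi_E=(T^m_{\Omega,1/2;b}-T^m_{\Omega,t;b})\chi_E$ there for large $t$, and $M^m_{\Omega,1/2;b}\chi_E=0$ there. So both $V_\rho$ and $\lambda\sqrt{N_\lambda}$, with $\lambda=c\,2^{i-1}$, are at least $c\,2^{i-1}$ on $F$. Letting $i\to\infty$ contradicts \eqref{main1} and \eqref{main2}.\qed

\end{document}
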